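# A short proof that a polytope with at most two nonsimple vertices is determined by its graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doolittle proved that a convex polytope with at most two nonsimple vertices is determined by its graph. We give a short proof that uses only textbook facts about polytopes. The main step identifies the 2-faces missing one exceptional vertex as the unique optimal packing of cycles in the graph. As a by-product, the facets can be found in polynomial time.

## 1. Introduction

A vertex of a $d$-polytope is *simple* if it lies on exactly $d$ edges.

**Theorem** (Doolittle [3]; see also [4]). *If a polytope $P$ has at most two nonsimple vertices, then its dimension and the vertex sets of its faces can be read off from its graph. In particular, every isomorphism between the graphs of two such polytopes extends to an isomorphism of their face lattices.*

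**Previous proofs.** Blind and Mani [2] proved the theorem for simple polytopes. Kalai [8] gave a short proof of that case by minimising a function over acyclic orientations.

Doolittle [3] reduces the general case to the simple one by truncation. To find the graph of the truncated polytope, he adapts Kalai's minimisation three times: for polytopes with one nonsimple vertex, for 2-faces containing exactly one of two nonsimple vertices, and for 2-faces containing an edge between them.

The simplest proofs I know of are the two given by Doolittle, Nevo, Pineda-Villavicencio, Ugon and Yost [4, §4]; see also the survey [1]. One again uses truncation. The other finds the facets class by class, according to which nonsimple vertices they contain, using "feasible subgraphs" and restricted families of good orientations. That paper also gives a polynomial-time algorithm for one nonsimple vertex, following Friedman [5], but not for two.

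**What is new.** Suppose all vertices other than $x$ and $y$ are simple. The new ingredient is Proposition 2, an extremal description of *all* the 2-faces missing $y$, whether or not they contain $x$. It is proved with a single injection. By symmetry it also gives the 2-faces missing $x$, and the 2-faces through both vertices are then what is left over.

The proof therefore needs no truncation, no minimisation over orientations, and no way of recognising good orientations from the graph. It treats zero, one and two nonsimple vertices together, and it does not assume the Blind–Mani theorem. The whole proof is in Section 2.

Two supplements follow. Section 3 checks by hand Doolittle's example showing that "two" is best possible. Section 4 gives a polynomial-time algorithm, which to my knowledge is new for two nonsimple vertices.

**Borrowed ideas.** Counting faces at their top vertices is Kalai's idea. Joswig, Kaibel and Körner [6, 7] described the 2-faces of a simple polytope as a largest system of cycles, and [4] extends this to one nonsimple vertex. Lemma 1 gives a formula for vertex orders of the kind used in [3] and [4, Lemma 4.3]. The remark that two nonadjacent vertices lie in at most one 2-face is used in [3]. Step 3 is the standard passage from 2-faces to higher faces [2, 4, 7]. All of this is proved below in the form needed.

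## 2. The proof

Let $P$ be a $d$-polytope with graph $G$. We use three standard facts [10, §§2.1, 2.2, 3.5].

- **(A)** Every face is the zero set in $P$ of an affine function that is nonnegative on $P$. An intersection of faces is a face. The graph of a face is an induced subgraph of $G$.
- **(B)** The vertex figure at a simple vertex $v$ is a simplex. Thus any $k$ edges at $v$ are the edges at $v$ of a unique face, which they are said to *span*. This face has dimension $k$ and lies in every face containing those edges.
- **(C)** (Balinski's theorem.) The graph of a $k$-polytope is $k$-connected.

Assume that $P$ has at most two nonsimple vertices. Then it has a simple vertex, so $d$ is the minimum degree of $G$. The case $d\le 2$ is trivial, so let $d\ge3$. Choose distinct vertices $x,y$ such that all other vertices have degree $d$, and call those other vertices *ordinary*.

We identify each 2-face with its boundary cycle, which is chordless by (A). An *angle* is a pair of edges meeting at an ordinary vertex. By (B), **every angle lies in exactly one 2-face**.

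### Step 1. The 2-faces missing $y$

Given a linear order on the vertices of $G-y$, the *top* of a cycle in $G-y$ is its last vertex. A face is *initial* if its vertices precede all the others. Call the order a *sweep* if it has the following property.

> **(S)** If $u,v,w\neq y$ are consecutive vertices of a 2-face $K$, and $u,w$ both precede $v$, then $K$ misses $y$ and its top is $v$.

**Lemma 1.** *If $F$ is a face missing $y$ and $z$ is a vertex of $F$, then there is a sweep that starts with $z$ and in which $F$ is initial.*

*Proof.* Take affine functions $f,g,h$ as in (A) for the faces $F,\{z\},\{y\}$ respectively, and put $a=f+\varepsilon g$ with $\varepsilon>0$ small. Then $a(y)>0$. On the vertices other than $y$, the ratio $a/h$ has its unique minimum at $z$ and is smaller on $F$ than off $F$. These strict inequalities survive a small generic perturbation of the affine function $a$, which makes the values of $a/h$ distinct. Order the vertices of $G-y$ by increasing $a/h$.

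To check (S), consider the affine function
$$b=a-\frac{a(v)}{h(v)}\,h .$$
It vanishes at $v$ and is negative at $u$ and $w$. The convex polygon $K$ lies in the cone with apex $v$ generated by $u-v$ and $w-v$, so $b\le0$ on $K$. But $b$ is positive at $y$ and at every vertex after $v$. ∎

A *packing* is a set of cycles of $G-y$, no two of which share an angle. This notion depends only on $G$, $x$ and $y$. Let $\mathcal F$ be the set of 2-faces missing $y$. It is a packing.

**Proposition 2.** *The packing $\mathcal F$ has maximum size. Every other packing of maximum size has more cycles through $x$ than $\mathcal F$ has.*

*Proof.* Let $\mathcal C$ be a packing. Call a sweep *suitable* if $x$ is not the top of any cycle in $\mathcal C\setminus\mathcal F$. Every sweep starting with $x$ is suitable, and Lemma 1 provides one.

Fix a suitable sweep. For $C\in\mathcal C\setminus\mathcal F$, the two edges of $C$ at its top form an angle. Let $\tau(C)$ be the 2-face containing this angle. By (S), $\tau(C)$ belongs to $\mathcal F$ and has the same angle at its top as $C$. No two members of $\mathcal C$ share an angle, so $\tau(C)$ determines $C$, and $\tau(C)\notin\mathcal C$. Thus
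$$\tau:\ \mathcal C\setminus\mathcal F\longrightarrow\mathcal F\setminus\mathcal C$$
is an injection, and $|\mathcal C|\le|\mathcal F|$.

Now suppose $|\mathcal C|=|\mathcal F|$, so that $\tau$ is a bijection for every suitable sweep. We claim:

> $(*)$ If $F\in\mathcal F$ is initial in a suitable sweep, then $F\in\mathcal C$.

Otherwise $F=\tau(C)$ for some $C\in\mathcal C\setminus\mathcal F$. Since $C$ and $F$ have the same top and $F$ is initial, all vertices of $C$ lie in $F$. As $F$ is chordless, $C=F$, a contradiction.

By Lemma 1 with $z=x$ and by $(*)$, the packing $\mathcal C$ contains every member of $\mathcal F$ through $x$. If it contains no other cycle through $x$, then *every* sweep is suitable. In that case Lemma 1 and $(*)$ give $\mathcal F\subseteq\mathcal C$, so $\mathcal C=\mathcal F$. ∎

Hence $G$ determines the 2-faces missing $y$. Exchanging $x$ and $y$, it also determines the 2-faces missing $x$.

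### Step 2. The 2-faces containing both $x$ and $y$

The angles of these remaining 2-faces are exactly the angles lying in no 2-face found in Step 1. Let $R$ be the subgraph formed by these angles, together with the edge $xy$ if $G$ has it. Every edge other than $xy$ has an ordinary end, so $R$ contains each remaining 2-face.

Two distinct remaining 2-faces meet in a face of dimension at most one containing $x$ and $y$, that is, in an edge $xy$. So either there is at most one remaining 2-face, or $R$ consists of several cycles that share the edge $xy$ and are otherwise disjoint. In both cases the remaining 2-faces are exactly the chordless cycles of $R$. Thus $G$ determines all 2-faces.

### Step 3. The faces of dimension $k\ge3$

Every such face has an ordinary vertex. By (B), it suffices to find the vertices of the face $F$ spanned by $k$ given edges at an ordinary vertex $v$.

Let $H$ be the smallest subgraph of $G$ that contains the given edges and, whenever it contains an angle, contains the 2-face through that angle. Steps 1 and 2 determine $H$, and $H$ lies in $F$ by (B). We show that $H$ contains every vertex of $F$.

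Call an ordinary vertex of $F$ *full* if all $k$ edges of $F$ at that vertex lie in $H$. The vertex $v$ is full. Suppose $u$ is full and $w$ is an ordinary neighbour of $u$ in $F$. The edge $uw$ forms an angle with each of the other $k-1$ edges of $F$ at $u$, so $H$ contains $k-1$ distinct 2-faces through $uw$. These have distinct angles at $w$, so they supply $k-1$ edges at $w$ besides $uw$. Hence $w$ is full.

By (C), the ordinary vertices of $F$ induce a connected graph, so all of them are full. If $x$ or $y$ lies in $F$, then it has at least three neighbours in $F$, hence a full one, and so it lies in $H$. This proves the Theorem. ∎

## 3. Three nonsimple vertices are too many

Doolittle [3] found in a computer catalogue two inequivalent 4-polytopes with the same graph and three nonsimple vertices. An inductive construction is given in [4, §2]. Here is a direct description of the pair.

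Let $\Delta=\operatorname{conv}(e_1,e_2,e_3)$ and $T=\Delta\times\Delta$, and write $ij$ for the vertex $(e_i,e_j)$. The map $\pi(s,t)=s-t$ sends $T$ onto a regular hexagon centred at $0$. Its corners are the images of $12,13,23,21,31,32$, in this order, and the fibre over $0$ is the triangle $D=\operatorname{conv}(11,22,33)$. One edge of $T$ lies over each side of the hexagon. Every other edge lies over a segment from $0$ to a corner.

For $\mu\in\{\tfrac12,\tfrac23\}$ put
$$p=\bigl(e_1,\tfrac12e_2+\tfrac12e_3\bigr),\qquad q=\bigl(\mu e_2+(1-\mu)e_3,\ e_1\bigr).$$
The rays from $0$ through $\pi(p)$ and $\pi(q)$ bound a convex sector containing the images of $13,23,21$. Let $P_\mu$ be the part of $T$ over this sector. The parts over the two rays are the tetrahedra $\operatorname{conv}(D,p)$ and $\operatorname{conv}(D,q)$.

For $\mu=\tfrac23$ these tetrahedra are two facets of $P_\mu$. For $\mu=\tfrac12$ the sector is a half-plane, and they merge into one facet. This facet is a bipyramid over $D$, because $\tfrac12(p+q)$ lies in the relative interior of $D$, so it has the same edges as the two tetrahedra.

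The other edges of $P_\mu$ come from edges of $T$. In both cases they are the edges of the path $p,13,23,21,q$ and the edges joining each $ij\in\{13,23,21\}$ to $ii$ and $jj$. So the two graphs agree. The vertices of $D$ have degree 6, and the other five vertices have degree 4.

Each of the six facets of $T$ contains one of $13,23,21$, and so gives a facet of $P_\mu$. Hence $P_{1/2}$ has seven facets, while $P_{2/3}$ has eight.

## 4. A by-product: polynomial time

As in Friedman's work on simple polytopes [5], the packing problem can be relaxed to a linear program.

**Corollary 3.** *Given the graph of a polytope with at most two nonsimple vertices, the vertex sets of its facets can be computed in polynomial time.*

*Proof.* Step 2, and Step 3 with $k=d-1$, take polynomial time. So it suffices to compute $\mathcal F$.

Let $\Gamma$ be the digraph whose nodes are the oriented edges of $G-y$, with arcs $(u,v)\to(v,w)$ for $w\ne u$. A *tour* is a closed walk in $G-y$, taken up to reversal, that comes from a simple directed cycle of $\Gamma$. A *fractional packing* gives the tours weights $\lambda_W\ge0$ so that the tours traversing any one angle have total weight at most 1. Its *size* is the total weight, and its *cost* is the total weight of the tours through $x$. We regard $\mathcal F$ as a fractional packing with weights 0 and 1.

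We repeat the proof of Proposition 2. Call a sweep suitable if no tour $W\notin\mathcal F$ of positive weight has top $x$. For each such tour, define $\tau(W)$ from an angle that $W$ traverses at its top. For each $F\in\mathcal F$,
$$\lambda_F+\sum_{\tau(W)=F}\lambda_W\le1,$$
because these tours share an angle. Hence the size is at most $|\mathcal F|$. If it equals $|\mathcal F|$, all these inequalities are tight. Then $\lambda_F=1$ whenever $F$ is initial, since $F$ is the only tour on its vertices. As before, this applies first to the members of $\mathcal F$ through $x$ and then, if the cost is at most that of $\mathcal F$, to all members. So $\mathcal F$ is the unique cheapest fractional packing of maximum size.

Now form a linear program with one nonnegative circulation $\varphi_e$ on $\Gamma$ for each node $e$. Require that, for each angle, the total flow on its two arcs is at most 1. First maximise the sum over $e$ of the flow of $\varphi_e$ through $e$. Subject to this, minimise the total flow on arcs of the form $(u,x)\to(x,w)$. Both stages have polynomial size and so can be solved in polynomial time [9].

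Given a feasible solution, decompose each $\varphi_e$ into simple directed cycles and keep those through $e$. This takes polynomial time. It yields a fractional packing whose size is the first objective and whose cost is at most the second. Conversely, orient each member of $\mathcal F$ and assign it to one of its oriented edges $e$. This gives a feasible solution whose two objectives are the size and cost of $\mathcal F$. Therefore the fractional packing obtained from an optimal solution is $\mathcal F$. ∎
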